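\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\HS}{\mathrm{HS}}

\title{Super-Resolution at Donoho's Threshold in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose the support of a spike train is a union of $r$ sets, each with minimum spacing $\Delta$, and its Fourier transform is known up to frequency $F$. On the line, Donoho's density condition for recovery reads $F\Delta>r$. In dimension $d\geq2$, the available guarantees ask for $F\Delta\geq c_d\,r$, with a factor $c_d>1$ that grows with $d$. We prove that this factor disappears as $r$ grows. In every dimension, $F\Delta\geq r+o(r)$ suffices for stable recovery, while recovery can fail for $F\Delta<r$. The spikes may have complex weights, lie off any grid, and come arbitrarily close to each other. Recovery is achieved by a semidefinite program. Its noise amplification has the minimax order $\lambda^{2r-1}$ in the super-resolution factor $\lambda$, uniformly in the number of spikes. The results cover short-time Fourier transform (STFT) measurements with any smooth window.
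\end{abstract}

\noindent\textbf{Keywords:} Super-resolution, Rayleigh regularity, Ingham inequalities, short-time Fourier transform.

\section{Introduction}

Donoho~\cite{Donoho} showed that a spike train on a one-dimensional lattice is determined by its spectrum on $[-F,F]$ if the density of its spikes is below $F$. The condition does not forbid clusters. For clusters of up to $r$ spikes, he placed the optimal noise amplification between $\lambda^{2r-1}$ and $\lambda^{2r+1}$, where $\lambda$ is the super-resolution factor. Cand\`es and Fernandez-Granda~\cite{CFG} gave a convex recovery method for well-separated spikes. Aubel, Stotz, and B\"olcskei~\cite{ASB1,ASB2} carried it over to STFT measurements, with Donoho's condition as the benchmark. Clustered spikes on the line have since been studied in detail~\cite{DN,BGY,LLF,KDB}.

Images have more than one dimension, and there the counterpart of Donoho's threshold has been missing. The standard model is the Rayleigh-regular class of Morgenshtern and Cand\`es~\cite{MC}, in which the support is a union of $r$ sets of minimum spacing $\Delta$. On the line, this says that every half-open interval of length $\Delta$ holds at most $r$ spikes, so Donoho's condition becomes $F\Delta>r$. In the plane, \cite{MC} recovers positive spikes on a grid when $F\Delta\geq2.38\,r$, with noise amplification $\lambda^{2r}$.

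For general weights, the usual route takes one interpolating function for each of the $r$ sets and multiplies these functions; see~\cite{Kahane,KN,Li} for arguments of this kind. With the multivariate Ingham inequality~\cite{Ingham,KL}, it leads to $F\Delta>2j_{d/2-1,1}\,r/\pi$, where $j_{\alpha,1}$ is the first positive zero of the Bessel function $J_\alpha$. The coefficient of $r$ is $1.53$ in the plane and grows like $d/\pi$. Min-max rates for multivariate clusters are studied in~\cite{DB}. For $r=1$, some loss is real: Chen and Moitra~\cite{CM} showed that the planar threshold lies between $\sqrt{4/3}$ and $1.53$ (see also~\cite{HK}).

\textit{Contributions:} We show that the loss is of lower order in $r$. In every dimension, the threshold for stable recovery is
\[
F\Delta=r+o(r),\qquad r\to\infty .
\]
Spikes on a straight line are thus, to leading order, the hardest configuration. Above the threshold, one semidefinite program attains the minimax noise amplification (Theorems~\ref{thm:main} and~\ref{thm:converse}). For tight clusters we obtain the explicit condition $F\Delta\geq r+d/2+5$, valid for all $r$, in which the dimension enters additively. We also raise the planar lower bound for $r=1$ from $\sqrt{4/3}=1.1547\ldots$ to $1.1574\ldots$. We do not quantify the term $o(r)$, and the exact threshold for fixed $r$ and $d\geq2$ remains open.

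The proof combines Ingham's method~\cite{Ingham} with a radial function and a quadrature argument of the type used by Logan~\cite{Logan} and by Gorbachev, Ivanov, and Tikhonov~\cite{GIT}. It also uses the shifting technique of Hochbaum and Maass~\cite{HM}. The expectation that only curves obstruct interpolation of high order comes from Seshadri constants~\cite{Demailly}, although no algebraic geometry is used. The recovery program draws on the shift invariance behind ESPRIT~\cite{RK} and on the norm-constrained filters of Juditsky and Nemirovski~\cite{JN}.

\textit{Notation and preparatory material:} Let $\T^d=\R^d/\Z^d$ and $e_k(t)=e^{2\pi ik\cdot t}$. A measure $\nu$ on $\T^d$ has Fourier coefficients $\hat\nu(k)=\int e_{-k}\,d\nu$. On $\R^d$ we use the same sign convention, and the spectrum of a function is the support of its Fourier transform. Distances are Euclidean, and on $\T^d$ they wrap around. A set is $\Delta$-separated if its distinct points are at distance at least $\Delta$.

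We write $B_R=\{k\in\Z^d:|k|\leq R\}$, so that $|B_R|$ is comparable to $R^d$ for $R\geq1$. The $\ell^2$ norm of a sequence $z$ over an index set $B$ is $\|z\|_B$. A coefficient vector $\bc$ defines the trigonometric polynomial $f_\bc=\sum_lc_le_{-l}$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. If $\|\mathbf Ax\|\leq K\|\mathbf Bx\|$ for all $x$, then $\mathbf A=\bW\mathbf B$ for some $\bW$ with $\|\bW\|\leq K$: define $\bW(\mathbf Bx)=\mathbf Ax$, and let $\bW$ vanish on the orthogonal complement of the range of $\mathbf B$.

The following lemma handles colliding spikes.

\begin{lem}[Few atoms]\label{lem:atoms}
Let $U\subset\R^d$ be a closed ball with center $x_*$ and radius at most $1$. Let $\nu$ be a complex measure with at most $s$ atoms, all in $U$, and no other mass. For every smooth $\psi$,
\[
\Big|\int\psi\,d\nu\Big|\leq C(d,s)\,\|\psi\|_{C^{s-1}(U)}\max_{|\alpha|<s}\Big|\int(x-x_*)^\alpha\,d\nu(x)\Big| .
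\]
\end{lem}

\begin{proof}
Let $x_0,\dots,x_p$ be the atoms, where $p<s$. The Kergin polynomial
\[
\sum_{j=0}^{p}\int_{\Sigma_j}D^j\psi(\tau_0x_0+\dots+\tau_jx_j)[x-x_0,\dots,x-x_{j-1}]\,d\tau
\]
agrees with $\psi$ at every $x_i$~\cite{Micchelli}. Here $\Sigma_j$ is the standard simplex, of volume $1/j!$. The polynomial has degree less than $s$, and its coefficients in powers of $x-x_*$ are at most $C(d,s)\|\psi\|_{C^{s-1}(U)}$. Integrate it against $\nu$.
\end{proof}

\section{Statement of the problem}

For $r\geq1$ and $0<\Delta\leq1$, let $\mathcal R(r,\Delta)$ be the class of subsets of $\T^d$ that are unions of $r$ $\Delta$-separated sets. We call these sets \emph{layers}. Points of different layers may be arbitrarily close. By greedy coloring, the class contains every set with at most $r$ points in each open ball of radius $\Delta$. The unknown spike train is
\[
\mu=\sum_{\ell\in\Omega}a_\ell\delta_{t_\ell},\qquad a_\ell\in\C,\qquad T=\{t_\ell\}_{\ell\in\Omega}\in\mathcal R(r,\Delta).
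\]
Neither the number of spikes nor the range of their weights is restricted further.

Given a window $g\in C^\infty(\T^d)$ and a cutoff $f_c$, we observe the STFT
\[
(\mathcal V_g\mu)(\tau,f)=\int_{\T^d}\overline{g(t-\tau)}\,e_{-f}(t)\,d\mu(t),\qquad \tau\in\T^d,\ f\in B_{f_c},
\]
with an additive error of norm at most $\varepsilon_0$ in $L^2(\T^d\times B_{f_c})$. The window $g\equiv1$ gives plain low-pass Fourier measurements. The task is to estimate $\hat\mu$ on a band that is $\lambda$ times wider than the band seen by the measurements.

\section{Reconstruction from complete measurements}

We first determine which Fourier coefficients the STFT sees. Expanding $g$ gives
\[
(\mathcal V_g\nu)(\tau,f)=\sum_{n\in\Z^d}\overline{\hat g(n)}\,\hat\nu(n+f)\,e_n(\tau).
\]
By Parseval's identity,
\begin{equation}\label{eq:energy}
\|\mathcal V_g\nu\|_{L^2}^2=\sum_{m\in\Z^d}G(m)^2|\hat\nu(m)|^2,
\qquad G(m)^2=\sum_{f\in B_{f_c}}|\hat g(m-f)|^2 .
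\end{equation}
If the gain $G$ never vanishes, as for a periodized Gaussian, the measurements are complete: without noise they determine every measure. With noise, only the frequencies at which $G$ is appreciable are useful.

Let $F$ be any radius with $G_F=\min_{B_F}G>0$. Write $Y_f(n)$ for the $n$th Fourier coefficient in $\tau$ of the observation at frequency $f$, and set
\[
y_m=G(m)^{-2}\sum_{f\in B_{f_c}}\hat g(m-f)\,Y_f(m-f),\qquad m\in B_F .
\]
This equals $\hat\mu(m)$ in the absence of noise. In general, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:data}
\|y-\hat\mu\|_{B_F}\leq\varepsilon,\qquad \varepsilon=\varepsilon_0/G_F .
\end{equation}
For $g\equiv1$ we take $F=f_c$ and $\varepsilon=\varepsilon_0$. Other windows may permit $F>f_c$. From now on we use only~\eqref{eq:data}.

\section{Reconstruction from partial measurements}

Fix $\lambda\geq1$. For a sequence $z$ and a shift $\kappa\in\Z^d$, define
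\[
\bH_\kappa(z)=(z_{\kappa+k+l})_{k,l\in B_{F/2}},\qquad w_\kappa=(1+|\kappa|/F)^{r-1},\qquad n=|B_{F/2}| .
\]
The matrix $\bH_0(y)$ involves only the data. We minimize over a real number $t$, a sequence $z$ on $B_{(\lambda+2)F}$, and $n\times n$ matrices $\bW_\kappa$ indexed by $\kappa\in B_{(\lambda+1)F}$:
\[
\mathrm{(SR)}\qquad
\begin{aligned}
\text{minimize }\ t\quad\text{subject to}\quad&\|z-y\|_{B_F}\leq\varepsilon,\qquad \|\bW_\kappa\|\leq t\,w_\kappa,\\
&\|\bH_\kappa(z)-\bW_\kappa\bH_0(y)\|_\HS\leq t\,w_\kappa\sqrt n\,\varepsilon .
\end{aligned}
\]
For fixed $d$, this is a semidefinite program of size polynomial in $\lambda F$. It does not use $\Delta$ or the number of spikes.

We first reduce the success of (SR) to an interpolation problem. A family $\mathcal Z$ of subsets of $\R^d$ has \emph{cost at most $b$} if, for every $\rho>0$, there is a bounded subset $\mathcal U$ of the Schwartz space with two properties:
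\begin{itemize}
\item Every $u\in\mathcal U$ has spectrum in $\{|\xi|\leq b\}$ and satisfies $u(0)=1$.
\item For all $Z\in\mathcal Z$ and $x_*\in\R^d$, some $u\in\mathcal U$ satisfies $u(x-x_*)=0$ for all $x\in Z$ with $|x-x_*|\geq\rho$.
\end{itemize}
Multiplying such functions shows that \emph{costs add under unions of sets}. Dilating the sets by a factor $\ell$ divides the cost by $\ell$.

The next two theorems use the following assumption.
\begin{itemize}
\item[(A)] The family $\mathcal Z$ has cost at most $b$, where $b\geq1$, and its members have at most $r$ points in every open ball of radius $1/3$. The number $L=F/(2b+2)$ is at least $1$, and $L(T+\Z^d)\in\mathcal Z$.
\end{itemize}
In these two theorems and their proofs, $K$ and $C$ depend only on $d$, $r$, $b$, and $\mathcal Z$.

\begin{thm}[Extrapolation]\label{thm:extra}
Under \textup{(A)}, there is $K\geq1$ such that every measure $\nu$ carried by $T$ satisfies
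\begin{equation}\label{eq:extra}
\|\hat\nu\|_{\kappa+B_{F/2}}\leq K\,w_\kappa\,\|\hat\nu\|_{B_{bL}},\qquad \kappa\in\Z^d .
\end{equation}
\end{thm}

\begin{proof}
Dilate by $L$, and regard $\nu$ as a periodic measure on $\R^d$ with period cell $Q=[0,L)^d$. Put
\[
\nu_0(x)=L^{-d}\sum_{k\in B_{bL}}\hat\nu(k)e_k(x/L),\qquad \omega(x)=(1+|x|)^{-d-1}.
\]
By Poisson summation, $\int u\,d\nu=\int u\,\nu_0\,dx$ for every Schwartz function $u$ with spectrum in $\{|\xi|\leq b\}$.

Take $\bc\in\C^{B_{F/2}}$, and let $f(x)=f_\bc(x/L)$ and $\Psi(x)=e_{-\kappa}(x/L)f(x)$. Then $\sum_lc_l\hat\nu(\kappa+l)=\int_Q\Psi\,d\nu$. The spectrum of $f$ lies in $\{|\xi|\leq b+1\}$, so $f$ is reproduced by convolution with a fixed Schwartz function. Hence, for every $x_*$,
\begin{equation}\label{eq:Psi}
\|\Psi\|_{C^{r-1}(\{|x-x_*|\leq1\})}\leq C\,w_\kappa\,(\omega*|f|)(x_*).
\end{equation}

Let $\mathcal U$ correspond to $\rho=1/3$. Since $\mathcal U$ is bounded, there is $\rho'\in(0,1/3)$ such that $|u(x)|\geq1/2$ for all $u\in\mathcal U$ and $|x|\leq\rho'$. Fix a smooth $\chi$ with integral $1$ and support in $\{|x|<\rho'\}$.

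Given $x_*$, choose $u\in\mathcal U$ as in the definition of cost. The measure $u(\cdot-x_*)\nu$ has at most $r$ atoms, all within distance $1/3$ of $x_*$. Multiplication by a polynomial does not enlarge the spectrum of $u$. So the moments of this measure satisfy, for $|\alpha|<r$,
\[
\Big|\int(x-x_*)^\alpha u(x-x_*)\,d\nu\Big|
=\Big|\int(x-x_*)^\alpha u(x-x_*)\,\nu_0\,dx\Big|
\leq C\,(\omega*|\nu_0|)(x_*).
\]
Apply Lemma~\ref{lem:atoms} to this measure and to $\psi=\chi(\cdot-x_*)\Psi/u(\cdot-x_*)$. With~\eqref{eq:Psi}, we obtain
\[
\Big|\int_{\R^d}\chi(x-x_*)\Psi(x)\,d\nu(x)\Big|\leq C\,w_\kappa\,(\omega*|f|)(x_*)\,(\omega*|\nu_0|)(x_*).
\]
By periodicity, the expression inside the absolute value integrates over $x_*\in Q$ to $\int_Q\Psi\,d\nu$. The Cauchy--Schwarz and Young inequalities now give
\[
\Big|\sum_lc_l\hat\nu(\kappa+l)\Big|\leq C\,w_\kappa\|f\|_{L^2(Q)}\|\nu_0\|_{L^2(Q)}=C\,w_\kappa\|\bc\|\,\|\hat\nu\|_{B_{bL}} .
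\]
Take the supremum over unit vectors $\bc$.
\end{proof}

Theorem~\ref{thm:extra} concerns a known support and uses less than half of the band. The next theorem shows that this is enough when the support is unknown.

\begin{thm}[Recovery condition]\label{thm:cond}
Under \textup{(A)} and \eqref{eq:data}, the program \textup{(SR)} has a solution, and every solution satisfies
\begin{equation}\label{eq:error}
\|z-\hat\mu\|_{B_{\lambda F}}\leq C\,\lambda^{2r-1+d/2}\,\varepsilon .
\end{equation}
\end{thm}

\begin{proof}
\emph{Feasibility.} The $k$th entry of $\bH_\kappa(\hat\mu)\bc$ is $\widehat{f_\bc\mu}(\kappa+k)$. Applying~\eqref{eq:extra} to $f_\bc\mu$ gives
\[
\|\bH_\kappa(\hat\mu)\bc\|\leq Kw_\kappa\|\bH_0(\hat\mu)\bc\| .
\]
So $\bH_\kappa(\hat\mu)$ is obtained from $\bH_0(\hat\mu)$ by left multiplication with a matrix of norm at most $Kw_\kappa$. Each column of $\bH_0(y-\hat\mu)$ has norm at most $\varepsilon$, and therefore $\|\bH_0(y-\hat\mu)\|_\HS\leq\sqrt n\,\varepsilon$. Thus $z=\hat\mu$ is feasible with $t=K$. On the feasible points with $t\leq K$, all variables that occur in the constraints are bounded, so the minimum is attained.

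\emph{The error on polynomials vanishing on $T$.} Let $(t,z,\bW_\kappa)$ be a solution, so that $t\leq K$, and put $v=z-\hat\mu$. Let $\mathbf P$ be the orthogonal projector onto
\[
\mathcal N=\{\bc\in\C^{B_{F/2}}:f_\bc=0\text{ on }T\}.
\]
Since $\bH_\kappa(\hat\mu)\mathbf P=0$ for all $\kappa$, we have
\[
\bH_\kappa(v)\mathbf P=\big(\bH_\kappa(z)-\bW_\kappa\bH_0(y)\big)\mathbf P+\bW_\kappa\bH_0(y-\hat\mu)\mathbf P .
\]
Together with $\|v\|_{B_F}\leq2\varepsilon$, this yields
\begin{equation}\label{eq:ideal}
\|\bH_\kappa(v)\mathbf P\|_\HS\leq2Kw_\kappa\sqrt n\,\varepsilon,\qquad\|\bH_0(v)\|_\HS\leq2\sqrt n\,\varepsilon .
\end{equation}

\emph{Shift operators.} Let $\mathbf V_\kappa$ map $\bc\in\C^{B_{bL}}$ to the restriction of $e_{-\kappa}f_\bc$ to $T$. Its transpose maps the weights of a measure $\nu$ on $T$ to $(\hat\nu(\kappa+l))_{l\in B_{bL}}$. By~\eqref{eq:extra}, $\mathbf V_\kappa=\mathbf V_0\bS_\kappa$ for a matrix $\bS_\kappa$ with $\|\bS_\kappa\|\leq Kw_\kappa$. In other words,
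\begin{equation}\label{eq:S}
f_{\bS_\kappa\bc}=e_{-\kappa}f_\bc\quad\text{on }T .
\end{equation}
We take $\bS_0$ to be the identity.

For $h\in B_L$, define the isometry $\bE_h:\C^{B_{bL}}\to\C^{B_{F/2}}$ by $f_{\bE_h\bc}=e_{-h}f_\bc$. This is possible because $bL+L=F/2$. Comparing entries shows that $\bH_\kappa(v)\bE_h=\bH_{\kappa+h}(v)\bE_0$.

\emph{Telescoping.} Fix $\kappa\in B_{(\lambda+1)F}$. Since $L\geq1$, there is a lattice path $0=\kappa_0,\dots,\kappa_J=\kappa$ that is monotone in each coordinate, has steps $h_j=\kappa_j-\kappa_{j-1}\in B_L$, and has length $J\leq C\lambda$. Monotonicity gives $|\kappa_j|\leq|\kappa|$ and $|\kappa-\kappa_j|\leq|\kappa|$. Put
\[
\mathbf X_j=\bH_{\kappa-\kappa_j}(v)\bE_0\bS_{\kappa_j}.
\]
Then
\[
\mathbf X_{j-1}-\mathbf X_j=\bH_{\kappa-\kappa_j}(v)\mathbf D_j,\qquad \mathbf D_j=\bE_{h_j}\bS_{\kappa_{j-1}}-\bE_0\bS_{\kappa_j}.
\]
By~\eqref{eq:S}, the range of $\mathbf D_j$ lies in $\mathcal N$. Moreover $\|\mathbf D_j\|\leq2Kw_\kappa$. Summing over $j$ and using~\eqref{eq:ideal}, we get
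\[
\|\bH_\kappa(v)\bE_0\|_\HS=\|\mathbf X_0\|_\HS\leq\big(2Kw_\kappa+4JK^2w_\kappa^2\big)\sqrt n\,\varepsilon\leq C\lambda^{2r-1}\sqrt n\,\varepsilon .
\]
Now square and sum over $\kappa\in B_{(\lambda+1)F}$. For $m\in B_{\lambda F}$, the term $|v_m|^2$ occurs once for each pair $(k,l)\in B_{F/2}\times B_{bL}$. Therefore
\[
n\,|B_{bL}|\,\|v\|_{B_{\lambda F}}^2\leq C\,|B_{(\lambda+1)F}|\,\lambda^{4r-2}\,n\,\varepsilon^2 .
\]
Since $|B_{(\lambda+1)F}|\leq C\lambda^d|B_{bL}|$, this proves~\eqref{eq:error}.
\end{proof}

It remains to bound the cost of Rayleigh-regular sets. This leads to our main result.

\begin{thm}[Stable recovery]\label{thm:main}
For every $d\geq1$ there are numbers $\gamma_d(r)\leq(d/2+7)r$ with
\[
\lim_{r\to\infty}\frac{\gamma_d(r)}{r}=1,
\]
and constants $\eta_0(d,r)>0$ and $C=C(d,r)$, for which the following holds. Let $0<\Delta\leq1$, and assume one of these two conditions:
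\begin{itemize}
\item[(i)] $T\in\mathcal R(r,\Delta)$ and $F\Delta\geq\gamma_d(r)$.
\item[(ii)] $T$ is a union of clusters of at most $r$ points, each cluster lies within distance $\eta_0(d,r)/F$ of its center, the centers are $\Delta$-separated, and $F\Delta\geq r+d/2+5$.
\end{itemize}
Then, for all weights, all data obeying \eqref{eq:data}, and all $\lambda\geq1$, every solution of \textup{(SR)} satisfies \eqref{eq:error}.
\end{thm}

The factor $\lambda^{d/2}$ in~\eqref{eq:error} only counts coefficients: the root-mean-square error per coefficient is at most a constant times $\lambda^{2r-1}$ times the root-mean-square noise level. For $\varepsilon=0$, the program returns the exact coefficients of $\mu$ on any prescribed band.

The proof rests on two lemmas. Call $Z\subset\R^d$ an \emph{$(s,\eta)$-cluster set} if $Z=\bigcup_{c\in X}Z_c$, where $X$ is $1$-separated and each $Z_c$ consists of at most $s$ points within distance $\eta$ of $c$. Put
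\[
N_s=\Big\lceil\frac{2s+d+1}{4}\Big\rceil\leq\frac s2+\frac d4+1 .
\]

\begin{lem}[Clusters]\label{lem:clusters}
For $s\geq1$ and $b>N_s$, there is $\eta\in(0,1/6]$ such that the family of $(s,\eta)$-cluster sets has cost at most $b$.
\end{lem}

\begin{proof}
Write $N=N_s$. If $d$ is even, regard $\R^d$ as a hyperplane in $\R^{d+1}$. Restriction to this hyperplane preserves Schwartz bounds and does not increase the radius of the spectrum. We may thus assume that $d$ is odd and that $4N\geq2s+d$.

After a dilation by a factor $\ell>1$ close to $1$, we may also assume that the centers are $\ell$-separated and that still $b>N$. Fix $\beta\in(N,b)$ and require $\eta<\min\{1/6,(\ell-1)/2\}$. The constants $C$ and $c_0,c_1>0$ in Steps 1--3 do not depend on $\eta$ or $Z$.

\emph{Step 1: Polynomials.} The function
\[
\Phi(t)=\frac{\sin\pi t}{t\prod_{j=1}^N(t^2-j^2)}
\]
is even and entire, and $|\Phi(t)|\leq Ce^{\pi|\operatorname{Im}t|}$. On the real axis it is real and $O(|t|^{-2N-1})$. It vanishes at all integers $j$ with $|j|>N$. Define
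\[
\mathcal Q[p]=\int_{\R^d}(\beta^2-|\xi|^2)\,\Phi(|\xi|)^2\,|p(\xi)|^2\,d\xi .
\]

Let $p$ be a polynomial of degree less than $s$, and let $\theta$ be a unit vector. The function
\[
h_\theta(t)=(N^2-t^2)\,\Phi(t)^2\,|p(t\theta)|^2\,t^{d-1},\qquad t\in\R,
\]
extends to an entire function of exponential type at most $2\pi$. It is $O(|t|^{2s+d-3-4N})$, hence $O(|t|^{-3})$. Its Fourier transform is therefore continuous and vanishes outside $(-1,1)$. Poisson summation gives
\[
\int_\R h_\theta(t)\,dt=\sum_{j\in\Z}h_\theta(j)=\sum_{|j|\leq N}h_\theta(j)\geq0,
\]
where we used that $d-1$ is even. Integrating over $\theta$, we obtain
\begin{equation}\label{eq:poly}
\mathcal Q[p]\geq(\beta^2-N^2)\int_{\R^d}\Phi(|\xi|)^2|p(\xi)|^2\,d\xi .
\end{equation}
The integral on the right is a positive definite quadratic form in the coefficients of $p$.

\emph{Step 2: One cluster.} Let $\nu$ be carried by at most $s$ points of $\{|x|\leq\eta\}$. Put $M(\nu)=\max_{|\alpha|<s}|\int x^\alpha d\nu|$, and let $p$ be the Taylor polynomial of $\hat\nu$ at $0$ of degree $s-1$. The coefficients of $p$ are fixed nonzero multiples of the moments of $\nu$. So~\eqref{eq:poly} gives $\mathcal Q[p]\geq c_0M(\nu)^2$.

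The difference between $x\mapsto e^{-2\pi i\xi\cdot x}$ and its Taylor polynomial of degree $s-1$ has $C^{s-1}$ norm at most $C\eta|\xi|^s$ on $\{|x|\leq\eta\}$. By Lemma~\ref{lem:atoms},
\[
|\hat\nu(\xi)-p(\xi)|\leq C\eta|\xi|^sM(\nu),\qquad
|\hat\nu(\xi)|+|p(\xi)|\leq C(1+|\xi|)^{s-1}M(\nu).
\]
Consequently,
\[
\big|\mathcal Q[\hat\nu]-\mathcal Q[p]\big|\leq C\eta\,M(\nu)^2\int_{\R^d}(1+|\xi|)^{2s-1-4N}\,d\xi .
\]
The integral converges because $4N\geq2s+d$. We now fix $\eta$ so small that $\mathcal Q[\hat\nu]\geq c_1M(\nu)^2$ for all such $\nu$.

\emph{Step 3: Many clusters.} Define $\varphi$ by $\hat\varphi(\xi)=\Phi(|\xi|)$. It belongs to $H^1(\R^d)$ because $4N>d$. Since $\Phi$ is even, $\hat\varphi$ extends to the entire function $\Phi(\sqrt{\zeta\cdot\zeta})$ of $\zeta\in\C^d$. We have $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\leq|\operatorname{Im}\zeta|$, so the Paley--Wiener--Schwartz theorem shows that $\varphi$ is supported in $\{|x|\leq1/2\}$.

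Let $\nu=\sum_c\nu_c$ be a finitely supported measure on $Z$, with $\nu_c$ carried by $Z_c$. By Plancherel's theorem,
\[
\mathcal Q[\hat\nu]=\beta^2\|\varphi*\nu\|_{L^2}^2-(2\pi)^{-2}\|\nabla(\varphi*\nu)\|_{L^2}^2 .
\]
The functions $\varphi*\nu_c$ have disjoint supports, since $1+2\eta<\ell$. Hence $\mathcal Q[\hat\nu]=\sum_c\mathcal Q[\hat\nu_c]$. The integrand defining $\mathcal Q$ is nonpositive for $|\xi|>\beta$. Taking the moments of $\nu_c$ about $c$, Step 2 gives
\begin{equation}\label{eq:ingham}
\sum_cM(\nu_c)^2\leq C\int_{|\xi|\leq\beta}|\hat\nu(\xi)|^2\,d\xi .
\end{equation}

\emph{Step 4: The interpolating function.} Fix $\rho>0$. By translation, assume $x_*=0$. Choose a smooth $\psi$ that equals $|x|^{-2d}$ for $|x|\geq\rho$. Because the centers are separated, the $C^{s-1}$ norms of $\psi$ on the balls $\{|x-c|\leq\eta\}$ are square summable, uniformly in $Z$. Lemma~\ref{lem:atoms} and~\eqref{eq:ingham} give
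\[
\Big|\int\psi\,d\nu\Big|\leq C_\rho\,\|\hat\nu\|_{L^2(|\xi|\leq\beta)}
\]
for all finitely supported $\nu$ on $Z$.

By the Riesz representation theorem, there is a function $v$ with spectrum in $\{|\xi|\leq\beta\}$ such that $\|v\|_{L^2}\leq C_\rho$ and $v=\psi$ on $Z$. Each derivative of $v$ is bounded on $\R^d$, uniformly in $Z$. Fix a Schwartz function $u_0$ with $u_0(0)=1$ and spectrum in $\{|\xi|\leq b-\beta\}$, and put
\[
u(x)=u_0(x)\big(1-|x|^{2d}v(x)\big).
\]
Then $u(0)=1$, the spectrum of $u$ lies in $\{|\xi|\leq b\}$, and $u$ vanishes at all $x\in Z$ with $|x|\geq\rho$. As $Z$ varies, $u$ stays in a bounded subset of the Schwartz space.
\end{proof}

In Lemma~\ref{lem:clusters}, the dimension is paid for once per cluster set, however large $s$ is. General layers do not come in tight clusters. The next lemma shows that most of their points can be regrouped into such clusters when there are many layers.

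\begin{lem}[Layers]\label{lem:layers}
The family of unions of $r$ $1$-separated subsets of $\R^d$ has cost at most $b_d(r)$, for some $b_d(r)$ with
\[
1\leq b_d(r)\leq(N_1+1)r,\qquad \limsup_{r\to\infty}\frac{b_d(r)}r\leq\frac12 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:clusters} with $s=1$, a single layer costs at most $N_1+1$. Hence $r$ layers cost at most $(N_1+1)r$.

For the asymptotic bound, fix integers $s,J\geq1$. Let $\eta$ be given by Lemma~\ref{lem:clusters} for $s$ and $b=N_s+1$. Put $m=\lceil r/J\rceil$. Adding empty layers if necessary, label the layers $Z_{i,j}$ with $0\leq i<J$ and $1\leq j\leq m$. For each coordinate $q$, define the slabs
\[
S_{i,q}=\{x\in\R^d:x_q\in[2i,2i+1)+2J\Z\}.
\]

\emph{Points in the slabs.} For fixed $q$, the sets $S_{i,q}$ with different $i$ are at distance at least $1$. So, for fixed $q$ and $j$, the set $\bigcup_i(Z_{i,j}\cap S_{i,q})$ is $1$-separated. These $dm$ sets together cost at most $dm(N_1+1)$.

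\emph{The remaining points.} Fix $i$. The complement of $\bigcup_qS_{i,q}$ consists of congruent cubes of side $2J-1$, at mutual distance at least $1$. Partition each cube in the same way into finitely many cells of diameter at most $\eta$. A layer has at most one point in each cell.

The \emph{pattern} of a layer in a cube is the set of cells that it meets. The number $P$ of possible patterns depends only on $d$, $J$, and $\eta$. In each cube, divide the layers $Z_{i,1},\dots,Z_{i,m}$ into groups of at most $s$ layers with a common pattern. This can be done with at most $m/s+P$ groups. Within the cube, each group is an $(s,\eta)$-cluster set, with the points of any one of its layers as centers.

Number the groups in each cube, and unite the groups with the same number over all cubes. The cubes are at distance at least $1$, so each union is again an $(s,\eta)$-cluster set. Doing this for every $i$ covers all remaining points by at most $J(m/s+P)$ cluster sets.

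\emph{Total cost.} Altogether the cost is at most
\[
J\Big(\frac ms+P\Big)(N_s+1)+dm(N_1+1).
\]
After division by $r$, this tends to $(N_s+1)/s+d(N_1+1)/J$ as $r\to\infty$. The limit is arbitrarily close to $1/2$ when $s$ and $J$ are large. It suffices to let $b_d(r)$ be the smaller of $(N_1+1)r$ and one plus the infimum of all valid cost bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), let $b=b_d(r)$ and $\gamma_d(r)=2b+2$. Since $N_1\leq(d+6)/4$, we have $\gamma_d(r)\leq(d/2+7)r$. The number $L=F/\gamma_d(r)$ satisfies $L\geq1/\Delta\geq1$. So $L(T+\Z^d)$ is a union of $r$ $1$-separated sets. An open ball of radius $1/3$ contains at most one point of each of these sets. Thus (A) holds, and Theorem~\ref{thm:cond} applies.

Lemma~\ref{lem:layers} gives $\limsup\gamma_d(r)/r\leq1$. Theorem~\ref{thm:converse}(a) below, with $1/\Delta$ an integer, forces $\gamma_d(r)\geq r$.

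For (ii), let $b=N_r+1/2$, so that $2b+2\leq r+d/2+5$. Take $\eta$ from Lemma~\ref{lem:clusters} with $s=r$, and put $\eta_0=(2b+2)\eta$. Again $L=F/(2b+2)\geq1/\Delta$, and $L(T+\Z^d)$ is an $(r,\eta)$-cluster set. Since $\eta\leq1/6$, an open ball of radius $1/3$ meets at most one cluster. So (A) holds in this case too.
\end{proof}

\section{Limits of recovery}

We finally show that neither the leading constant of the threshold nor the exponent in~\eqref{eq:error} can be improved, and that the term $o(r)$ cannot be dropped when $d\geq2$.

\begin{thm}[Converse]\label{thm:converse}
All spike trains in this statement have support in $\mathcal R(r,\Delta)$.
\begin{itemize}
\item[(a)] Let $N=r\lfloor1/\Delta\rfloor$. There are two distinct spike trains with unit weights whose Fourier coefficients agree for $|k_1|<N$. If $1/\Delta$ is an even integer, there are two distinct spike trains with weights $\pm1$ whose coefficients agree for $|k|\Delta<\sqrt{r^2+(d-1)/4}$.
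\item[(b)] For $F\geq1$ and $\lambda\geq1$, every estimator based on data obeying \eqref{eq:data} has worst-case error at least $c(d,r)\lambda^{2r-1+d/2}\varepsilon$ on $B_{\lambda F}$, where $c(d,r)>0$.
\item[(c)] Let $d=2$, $r=1$, and $\Delta=(\sqrt6-\sqrt2)/(2M)$ with $M$ a positive integer. There are two distinct spike trains with unit weights whose coefficients agree for
\[
|k|\Delta<\sqrt5\,(\sqrt6-\sqrt2)/2=1.1574\ldots
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) Place unit spikes at $(j/N,0,\dots,0)$ for $0\leq j<N$. The residue classes of $j$ modulo $r$ are $\Delta$-separated layers. The Fourier coefficients vanish unless $N$ divides $k_1$. So this train and its translate by $(1/(2N),0,\dots,0)$ have the same coefficients for $|k_1|<N$.

Now let $M=1/\Delta$ be even. In each of the other $d-1$ coordinates, replace the factor $\delta_0$ by $\sum_{j=0}^{M-1}(-1)^j\delta_{j/M}$. The layers remain $\Delta$-separated. The coefficients of the two trains can now differ only if $|k_1|\geq rM$ and $|k_q|\geq M/2$ for all $q\geq2$.

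(b) Let $h=1/(2\lambda F)$ and $A>0$, and put
\[
\nu=A\sum_{j=0}^{2r-1}(-1)^j\binom{2r-1}{j}\delta_{(jh,0,\dots,0)} .
\]
Separating even and odd $j$ gives $\nu=\mu-\mu'$, where $\mu$ and $\mu'$ have at most $r$ spikes each. We have $|\hat\nu(k)|=A\,|2\sin(\pi k_1h)|^{2r-1}$. This is at most $A(\pi/\lambda)^{2r-1}$ on $B_F$. It is at least $A$ on the part of $B_{\lambda F}$ where $|k_1|\geq\lambda F/2$, and this part has at least $c(d)(\lambda F)^d$ elements.

Choose $A=\varepsilon(\lambda/\pi)^{2r-1}|B_F|^{-1/2}$. The data $y=\hat\mu$ are then consistent with both $\mu$ and $\mu'$. For one of the two, the estimator errs by at least $\frac12\|\hat\nu\|_{B_{\lambda F}}$, which gives the claim.

(c) First let $M=1$. Put $u=(3-\sqrt3)/4$ and $v=(\sqrt3-1)/4$, and let $\mu$ have unit spikes at $\pm(u,v)$ and $\pm(-v,u)$. These are the vertices of the snub square tiling. Up to signs and the order of the coordinates, their differences modulo $\Z^2$ are $(2v,2v)$ and $(1/2,u-v)$. Both vectors have length $(\sqrt6-\sqrt2)/2$.

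Let $\mu'$ be the image of $\mu$ under $t_2\mapsto-t_2$. Then $\mu'\neq\mu$ and $\hat\mu'(k)=\hat\mu(k_1,-k_2)$. Every $k\in\Z^2$ with $|k|<\sqrt5$ lies on an axis or a diagonal. For such $k$, the vector $(k_1,-k_2)$ is a rotation of $k$ by a multiple of $\pi/2$. Since $\mu$ is invariant under these rotations, $\hat\mu'(k)=\hat\mu(k)$.

For general $M$, shrink both patterns by the factor $M$ and repeat them periodically. Their coefficients then agree for $|k|<\sqrt5M$.
\end{proof}

The first example in (a) lies on a coordinate axis. The threshold $r+o(r)$ is therefore also sharp when the frequencies fill a cube and separation is measured in the maximum norm, as in~\cite{MC}.

The same examples limit what a window can achieve. By~\eqref{eq:energy}, the STFT measurements of the first pair in (a) differ by at most $2N(\sum_{|m|\geq N}G(m)^2)^{1/2}$. So the gain must be appreciable out to the radius $N\approx r/\Delta$. Conversely, Theorem~\ref{thm:main} needs a lower bound on the gain only out to $(r+o(r))/\Delta$. Finally, the measure $\nu$ in (b) satisfies $\|\mathcal V_g\nu\|_{L^2}\leq CA\lambda^{-(2r-1)}$ with $C$ independent of $\lambda$, because $G$ decays rapidly. Hence no smooth window improves the exponent $2r-1$.

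\end{document}
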